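\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\operatorname{ev}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Random matrices coupled to several leads]{On random matrices coupled to several leads: Pfaffian structure and universality of threshold resonances}
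\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n\times n$ GUE matrix with $M$ semi-infinite leads attached is exactly solvable for all $n$ and $M$. For unit coupling, its eigenvalues and resonances form a Pfaffian point process with an explicit kernel. We derive two large $n$ limits. Inside the unit disc the resonances converge to the singular points of a power series with independent GUE coefficients, and the non-real ones are Pfaffian. At the threshold of the continuous spectrum the non-real resonances converge to a Pfaffian process built from the Airy function, and this limit is universal for complex Wigner matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a random Hermitian $n\times n$ matrix and let $W$ be a deterministic $n\times M$ matrix, $1\le M\le n$. Attaching $M$ copies of the discrete Laplacian to $H$ through $W$ gives the operator
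\begin{equation}\label{eq:operator}
\widetilde H=\left(\begin{array}{c|ccc}
H&W&&\\ \hline
W^*&0&I_M&\\
&I_M&0&\ddots\\
&&\ddots&\ddots
\end{array}\right)
\end{equation}
on $\bbC^n\oplus\ell^2(\bbZ_+;\bbC^M)$. It describes a chaotic system with $M$ scattering channels. We speak of \emph{unit coupling} when $W^*=(I_M\ \,0)$, so that each lead is joined to its own site with hopping $1$.

For one lead and Gaussian $H$, Kozhan~\cite{K} found the joint density of the eigenvalues and resonances of $\widetilde H$. Our aim is to compute their correlation functions, for any number of leads, and to find what happens as $n\to\infty$. We work in the unitary symmetry class.

Theorem~\ref{th:joint} gives the joint distribution when $H$ is from the GUE and the coupling is either unit or satisfies $\|W\|<1$. Theorem~\ref{th:pfaffian}, the central result, says that for unit coupling the eigenvalues and resonances form a Pfaffian point process for every $n$ and $M$. Its kernel is explicit enough for asymptotic analysis. Theorem~\ref{th:series} identifies the macroscopic limit with the zeros of $\det\sum_kX_kz^k$, where the $X_k$ are independent $M\times M$ GUE matrices, and computes the correlation functions of the non-real zeros. Theorem~\ref{th:threshold} finds the limiting process of non-real resonances at the threshold and proves that it is the same for all complex Wigner matrices.

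The argument of~\cite{K} combines tridiagonalization~\cite{DE} with the scalar Geronimo--Case equations~\cite{GC,DS}, and it is tied to one lead. We instead view the resonances as the spectrum of a Hermitian quadratic pencil. When the pencil has no real spectrum it factors, and the Schur decomposition applies. This is the situation for leads with very large hopping, up to an exponentially small probability. Gaussian averages are polynomials in the parameters, so the resulting identity is exact for all values of them. In particular, it also determines the distribution of the real spectrum.

The usual approach to resonances replaces $\widetilde H$ by a matrix $H-\ii\Gamma$ with $\Gamma$ independent of the energy. For that model Fyodorov--Khoruzhenko~\cite{FK} obtained determinantal correlations in the bulk as $n\to\infty$ with $M$ fixed, and the broadest resonances were studied in~\cite{FKP}. That approximation does not describe thresholds, and its joint density is not known in closed form for general $M$; see the recent review~\cite{FS}. Solvability for all $n$ and $M$ has been known in the discrete-time setting, through the truncated unitary matrices of \.Zyczkowski--Sommers~\cite{ZS}; see also~\cite{KK}. Theorem~\ref{th:pfaffian} is a counterpart of their result for a self-adjoint Hamiltonian.

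The zeros of the power series with independent complex Gaussian coefficients are determinantal (Peres--Vir\'ag~\cite{PV}). Krishnapur~\cite{Kr} extended this to Ginibre matrix coefficients by passing to the limit in~\cite{ZS}, and we follow his strategy in Theorem~\ref{th:series}. For real scalar coefficients, which is our case $M=1$, the Pfaffian structure is due to Forrester~\cite{Fo} and Matsumoto--Shirai~\cite{MS}.

Section~\ref{s:pencils} collects the facts about quadratic pencils that we need. Section~\ref{s:joint} treats the joint distribution, Section~\ref{s:corr} the correlation functions, and Section~\ref{s:limits} the two limits.

\section{Quadratic pencils}\label{s:pencils}

We write $\bbD$ for the open unit disc, $\bbC_+$ for the open upper half-plane, and $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\subsection{Eigenvalues and resonances}
Put $Q=I-WW^*$. For $|z|>1$ and $E=z+z^{-1}$, the corner entry of the resolvent of the discrete Laplacian at $E$ is $z^{-1}$. By the Schur complement formula, the upper left $n\times n$ block of $(E-\widetilde H)^{-1}$ is $z(z^2-zH+Q)^{-1}$. Define
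$$
L_{H,Q}(z)=\det(z^2-zH+Q).
$$
As in~\cite{K}, we identify $E$ with $z$. The zeros of $L_{H,Q}$ outside $\overline\bbD$ are then the \emph{eigenvalues}, and those in $\overline\bbD\setminus\{0\}$ are the \emph{resonances}.

The polynomial $L_{H,Q}$ is real. It is the characteristic polynomial of $\mathsf A=\left(\begin{smallmatrix}H&-Q\\ I&0\end{smallmatrix}\right)$, so its zeros satisfy
\begin{equation}\label{eq:traces}
\sum_j\zeta_j=\Tr H,\qquad \sum_j\zeta_j^2=\Tr H^2-2\Tr Q .
\end{equation}
Each zero solves $\zeta^2-(v^*Hv)\zeta+v^*Qv=0$ for some unit vector $v$. Hence $|\zeta|\le\|H\|+\|Q\|^{1/2}$, and the non-real zeros lie in $\overline\bbD$ when $Q\le I$.

For unit coupling, $Q=I-P$, where $P$ projects onto the first $M$ coordinates. In this case we put
$$
m=n-M,\qquad N=2n-M,\qquad L(z)=z^{-M}L_{H,I-P}(z).
$$
The \emph{Jost polynomial} $L$ is monic of degree $N$. For $M=1$ it is the polynomial $L^*$ of~\cite{K}.

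\subsection{Pencils without real spectrum}
The factorization in the next lemma is classical, see~\cite{GLR}.

\begin{lemma}\label{lm:factor}
The map $Z\mapsto(H,Q)=(Z+Z^*,Z^*Z)$ is a bijection from the $n\times n$ matrices with eigenvalues $z_1,\dots,z_n\in\bbC_+$ onto the Hermitian pairs for which $L_{H,Q}$ has no real zeros. Moreover, $L_{H,Q}=\prod_i(z-z_i)(z-\bar z_i)$ and
$$
dH\,dQ=\mathrm{const}\prod_{i,j=1}^n|z_i-\bar z_j|\,dZ.
$$
\end{lemma}

\begin{proof}
The formula for $L_{H,Q}$ follows from $z^2-zH+Q=(z-Z^*)(z-Z)$. The graph $\{(Zv,v)\}$ is invariant under $\mathsf A$, which acts on it as $Z$. It is therefore the spectral subspace $V$ of $\mathsf A$ for $\bbC_+$, and this proves injectivity.

Conversely, suppose that $L_{H,Q}$ has no real zeros, so that $\dim V=n$. With $\mathsf B=\left(\begin{smallmatrix}0&I\\ I&-H\end{smallmatrix}\right)$, the matrix $\mathsf{BA}=\diag(I,-Q)$ is Hermitian. Thus $\mathsf A$ is self-adjoint for the form $\mathsf B$, and $\mathsf B$ vanishes on $V\times V$. If $(u,0)\in V$, pairing it with $\mathsf A(u,0)$ gives $\|u\|^2=0$. So $V=\{(Zv,v)\}$ for some $Z$. The vanishing of $\mathsf B$ on $V$ reads $H=Z+Z^*$, and the invariance of $V$ reads $Q=HZ-Z^2=Z^*Z$.

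At fixed $H$ we have $\delta Z=\ii Y$ with $Y$ Hermitian, and $\delta Q=\ii(Z^*Y-YZ)$. The complexification of this linear map has eigenvalues $\ii(\bar z_j-z_i)$.
\end{proof}

\subsection{Pivots}
The \emph{pivots} $q_1,\dots,q_n$ of a positive definite matrix are defined by requiring $q_1\cdots q_i$ to be its $i$-th leading principal minor. They lie between its extreme eigenvalues. For $x\in(0,\infty)^n$, let $q$ be the pivots of $U\diag(x)U^*$ with $U$ Haar unitary, and set
$$
\calI S(x)=\Big(\prod_{j=1}^nj!\Big)^{-1}\bbE_U\Big[S(q)\prod_{i=1}^nq_i^{i-n}\Big].
$$
The Gelfand--Naimark formula~\cite{GN} states that for $\ell\in\bbC^n$,
\begin{equation}\label{eq:GN}
\bbE_U\prod_{i=1}^nq_i^{\ell_i+i-n}=\Big(\prod_{j=0}^{n-1}j!\Big)\frac{\det[x_j^{\ell_i}]}{\Delta(\ell)\Delta(x)} .
\end{equation}
Let $\theta_i$ be the Euler operator $x_i\,\partial/\partial x_i$ in the $i$-th variable. The next lemma is a form of the inversion that Kieburg--K\"osters~\cite{KiK} used to relate eigenvalues to singular values.

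\begin{lemma}\label{lm:inversion}
\textup{(i)} If $S$ is continuous and symmetric on $(0,\infty)^n$, then $\Delta(\theta)[\Delta\cdot\calI S]=S$ in the sense of distributions.

\textup{(ii)} If $F$ is entire and symmetric, then $\calI\big(\Delta(\theta)[\Delta\cdot F]\big)=F$ on $(0,\infty)^n$.
\end{lemma}

\begin{proof}
Let $S_\ell(x)=\sum_{\sigma\in S_n}\prod_ix_i^{\ell_{\sigma(i)}}$. By~\eqref{eq:GN}, $\Delta\cdot\calI S_\ell=\det[x_j^{\ell_i}]/\Delta(\ell)$, while $\Delta(\theta)\det[x_j^{\ell_i}]=\Delta(\ell)S_\ell$. This proves (ii) for Schur polynomials. It also proves (i) for all $S_\ell$, by continuity in $\ell$ when entries coincide. The general statements follow by locally uniform approximation with symmetric polynomials, using the Taylor series in (ii).
\end{proof}

\subsection{A moment problem}
A function of a monic polynomial will be called \emph{polynomial} if it is a polynomial in the coefficients.

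\begin{lemma}\label{lm:moments}
Let $\nu$ be a finite signed measure on the real monic polynomials of a given degree, carried by those whose non-real zeros lie in $\overline\bbD$. Suppose that $\int e^{a\max_j|\zeta_j|}\,d|\nu|<\infty$ for all $a>0$, where the $\zeta_j$ are the zeros. If $\nu$ annihilates all polynomial functions, then $\nu=0$.
\end{lemma}

\begin{proof}
The functions $u_a=\sum_je^{\ii a\zeta_j}$, $a\in\mathbb Q$, are bounded and continuous on the closed set that carries $\nu$. They separate its points, so they generate its Borel $\sigma$-algebra. Also $\bar u_a=u_{-a}$. A product of the $u_a$ has a Taylor series in the power sums of the zeros, and this series may be integrated term by term. Hence $\nu$ annihilates the algebra generated by the $u_a$, and the monotone class theorem gives $\nu=0$.
\end{proof}

\section{The joint distribution}\label{s:joint}

Let $GUE_n(t)$ be the ensemble of Hermitian $n\times n$ matrices with density proportional to $e^{-\Tr H^2/(2t)}$. The normalization of~\cite{K} is $t=\gamma^2/n$. For vectors $b,q$ of equal length put
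$$
p_i(z)=z^2-b_iz+q_i,\qquad R(b,q)=\prod_{i<j}\Res(p_i,p_j).
$$
The resultant is the product of the four differences between a root of $p_j$ and a root of $p_i$:
\begin{equation}\label{eq:res}
\Res(p_i,p_j)=(q_i-q_j)^2+(b_i-b_j)(b_iq_j-b_jq_i).
\end{equation}
Finally, let $\calZ_k=t^{k(k-1)/2}\prod_{j=1}^kj!$.

\begin{theorem}\label{th:joint}
Let $H$ be from $GUE_n(t)$, and let $f$ be either polynomial or bounded and measurable.

\textup{(i)} For unit coupling,
\begin{equation}\label{eq:joint}
\bbE f(L)=\frac1{\calZ_m\calZ_M}\,\bbE\Big[R(b,q)\,\Delta(x)^2\prod_{i,a}p_i(x_a)\;f\Big(\prod_{i=1}^mp_i(z)\prod_{a=1}^M(z-x_a)\Big)\Big].
\end{equation}
On the right all variables are independent, $b_i$ and $x_a$ are $N(0,t)$, and $(1-q_i)/t$ has the Gamma distribution with shape $M$ and scale $1$.

\textup{(ii)} For any $W$ with $\|W\|<1$,
$$
\bbE f(L_{H,Q})=\frac1{\calZ_n}\,\bbE\Big[R(b,q)\,e^{(\sum q_i-\Tr Q)/t}\prod_{i=1}^nq_i^{i-n}\;f(p_1\cdots p_n)\Big].
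$$
Here the $b_i$ are independent $N(0,t)$, and the $q_i$ are the pivots of $UQU^*$ for an independent Haar unitary $U$.
\end{theorem}

\begin{remarks}
1. The weights are positive when no $p_i$ has real roots, but they are signed in general. The different ways of grouping real zeros into factors partly cancel.

2. These cancellations produce the interlacing constraints of~\cite{K,DS}. For example, when $M=1$ and $n=2$, three real zeros $\zeta_1<\zeta_2<\zeta_3$ receive the factor $1_{\zeta_1\zeta_2<1}-1_{\zeta_1\zeta_3<1}+1_{\zeta_2\zeta_3<1}$. Almost everywhere this is the indicator of the admissible set.
\end{remarks}

\begin{proof}
Both parts come from one identity.

\begin{lemma}\label{lm:master}
For polynomial $f$, let $F(q)=e^{\sum q_i/t}\,\bbE f(L_{H,\diag q})$. Then for all $q\in\bbR^n$,
\begin{equation}\label{eq:master}
\Delta(\theta)\big[\Delta(q)F(q)\big]=t^{-n(n-1)/2}\,e^{\sum q_i/t}\,\bbE_b\big[R(b,q)f(p_1\cdots p_n)\big],
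\end{equation}
where the $b_i$ are independent $N(0,t)$.
\end{lemma}

\begin{proof}
Below, $c$ denotes positive constants that depend only on $n$ and $t$. On monic polynomials with zeros $\zeta_j$, let $h=f\cdot e^{-\sum\zeta_j^2/(2t)}$ if no zero is real, and $h=0$ otherwise. Put
$$
F_h(Q)=\int h(L_{H,Q})\,dH,\qquad R_h(q)=\int_{\bbR^n}h(p_1\cdots p_n)R(b,q)\,db .
$$

Apply Lemma~\ref{lm:factor} and write $Z=UTU^*$, with $T$ upper triangular and $T_{ii}=z_i$. Then $dZ=c|\Delta(z)|^2\,dU\,dT'\prod_id^2z_i$, where $T'$ is the strictly upper part of $T$. With $b_i=2\re z_i$ and $q_i=|z_i|^2$ we have $db_i\,dq_i=4\im z_i\,d^2z_i$ and
$$
|\Delta(z)|^2\prod_{i,j}|z_i-\bar z_j|=R(b,q)\prod_i2\im z_i.
$$
The matrix $T^*T$ has pivots $q_i$. Multiplying the rows of $T$ by phases changes neither $T^*T$ nor $dT'$. So we may use the Cholesky Jacobian $d(T^*T)=c\prod_iq_i^{n-i}\,dq\,dT'$. For every unitarily invariant test function $\chi$ on the positive definite matrices this gives
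$$
\int\chi(Q)F_h(Q)\,dQ=c\int\chi(Q)\,R_h(q)\prod_iq_i^{i-n}\,dQ,
$$
where $q$ on the right denotes the pivots of $Q$. Thus $F_h=c\,\calI R_h$ almost everywhere, as functions of the eigenvalues. By Lemma~\ref{lm:inversion}(i),
\begin{equation}\label{eq:sector}
\Delta(\theta)[\Delta\cdot F_h]=c_*R_h\quad\text{on }(0,\infty)^n,
\end{equation}
with $c_*$ independent of $f$.

By~\eqref{eq:traces}, $F_h(\diag q)$ is a constant times $F(q)$ with the expectation restricted to the event that there are no real zeros. In the same way, $R_h$ is a constant times the right side of~\eqref{eq:master} with that restriction. Without the restrictions, the difference of the two sides of~\eqref{eq:sector} is $e^{\sum q_i/t}\Pi(q)$ for a polynomial $\Pi$.

A real zero requires $\|H\|^2\ge4\min_iq_i$ on the left, and $b_i^2\ge4q_i$ for some $i$ on the right. For $q$ within a bounded distance of $\sigma\mathbf 1=(\sigma,\dots,\sigma)$, these events have probability $O(e^{-c\sigma})$. Test~\eqref{eq:sector} against $e^{-\sum q_i/t}\chi(q-\sigma\mathbf1)$ with $\chi\in C_c^\infty(\bbR^n)$, and move $\Delta(\theta)$ onto the test function. This costs only a power of $\sigma$, so by Cauchy--Schwarz
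$$
\int\Pi(q+\sigma\mathbf1)\chi(q)\,dq\to0\qquad(\sigma\to\infty).
$$
The integral is a polynomial in $\sigma$, hence it vanishes identically. As $\chi$ is arbitrary, $\Pi=0$.

This proves~\eqref{eq:master} up to a constant independent of $f$. For $f=1$, divide by $e^{\sum q_i/t}$. The top degree terms on both sides of~\eqref{eq:master} are then $t^{-n(n-1)/2}\Delta(q)^2$, which fixes the constant.
\end{proof}

By Lemma~\ref{lm:moments} it suffices to prove the theorem for polynomial $f$. Indeed, on both sides the non-real zeros lie in $\overline\bbD$, and the zeros have all exponential moments. Part (ii) follows by applying Lemma~\ref{lm:inversion}(ii) to~\eqref{eq:master}.

For (i), extend $f$ to polynomials of degree $2n$ by discarding their $M$ lowest coefficients. In~\eqref{eq:master}, rename the variables $q$ as $(y_1,\dots,y_M,q_1,\dots,q_m)$ and the variables $b$ as $(x_1,\dots,x_M,b_1,\dots,b_m)$. We compare the Taylor coefficients of $y_1^0y_2^1\cdots y_M^{M-1}$.

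On the left, the Euler operator of $y_a$ acts on this coefficient as $a-1$, and $\prod_{a=1}^M(\theta_i-a+1)=q_i^M\partial_{q_i}^M$. Since $\Delta(y,q)=\Delta(y)\Delta(q)\prod_{i,a}(q_i-y_a)$, the coefficient equals
$$
\Big(\prod_{a=0}^{M-1}a!\Big)\Big(\prod_iq_i^M\partial_{q_i}^M\Big)G(q),\qquad
G(q)=\Delta(\theta)\Big[\Delta(q)F(0,q)\prod_iq_i^M\Big].
$$

On the right, by~\eqref{eq:res}, the resultants among the first $M$ quadratics vanish at $y=0$. The lowest order part of their product is
$$
\prod_{a<a'}(x_a-x_{a'})(x_ay_{a'}-x_{a'}y_a)=\det[x_a^{M-j}]\,\det[y_a^{j-1}x_a^{M-j}].
$$
It already has the required degree, so all other factors are evaluated at $y=0$. There the mixed resultants equal $q_ip_i(x_a)$. The coefficient of our monomial in the last display is $\det[x_a^{M-j}]\prod_ax_a^{M-a}$, whose symmetrization in $x$ is $\Delta(x)^2/M!$. After cancelling $\prod_iq_i^M$ we get
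$$
\Big(\prod_{a=1}^{M}a!\Big)\Big(\prod_i\partial_{q_i}^M\Big)G(q)=t^{-n(n-1)/2}e^{\sum q_i/t}\,\bbE_{b,x}[\,\cdots],
$$
where $[\,\cdots]$ is the bracket in~\eqref{eq:joint}.

Multiply by $\prod_i(1-q_i)^{M-1}/(M-1)!$ and integrate over $(-\infty,1)^m$. On the right this produces the factor $e^{m/t}t^{mM}$ and the expectation over the $q_i$. On the left, Taylor's formula produces $G(\mathbf1)$. The polynomial $\Delta(q)$ vanishes at $\mathbf1$ to the order of the operator $\Delta(\theta)$, so
$$
G(\mathbf1)=F(0,\mathbf1)\,\Delta(\partial)\Delta(q)=e^{m/t}\,\bbE f(L)\prod_{j=1}^mj!\,.
$$
Since $n(n-1)/2-mM=m(m-1)/2+M(M-1)/2$, this is~\eqref{eq:joint}.
\end{proof}

\section{Correlation functions}\label{s:corr}

From now on the coupling is unit. Put
$$
w(z)=e^{-z^2/(2t)},\qquad \varphi(x)=\frac{w(x)}{\sqrt{2\pi t}},\qquad c_t=\frac{e^{-1/t}}{\sqrt{2\pi t}\;t^M(M-1)!},\qquad r_j=t^jj!\,.
$$
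For $x,y\in\bbR$ and $z\in\bbC_+$ let
$$
\varepsilon(x,y)=c_t\sgn(y-x)(1-xy)_+^{M-1}w(x)w(y),\qquad \mu(z)=2\ii c_t(1-|z|^2)_+^{M-1}|w(z)|^2,
$$
where $a_+^0=1_{a>0}$. We set $\varepsilon=0$ if either argument is not real. Define the bilinear forms $(f,g)=\int_\bbR fg\varphi\,dx$ and
$$
\langle f,g\rangle=\iint_{\bbR^2}\varepsilon(x,y)f(x)g(y)\,dx\,dy+\int_{\bbC_+}\mu(z)\big(f(z)g(\bar z)-f(\bar z)g(z)\big)\,d^2z .
$$
Let $e_0,e_1,\dots$ be the Hermite polynomials orthonormal for $(\cdot,\cdot)$, and let $f^\sharp=-\sum_{a<M}\langle e_a,f\rangle e_a$. The monic polynomials
$$
\pi_{j,l}(z)=\bbE\big[(1+zY)^jY^l\big],\qquad Y=z+\ii\xi,\quad \xi\sim N(0,t),
$$
have degree $2j+l$.

To a pair of polynomials $f,v$ we associate a vector-valued function on $\mathfrak X=\bbR\cup\bbC_+$:
$$
[f,v](x)=\begin{pmatrix}f(x)\\ \int\varepsilon(x,y)f(y)\,dy+\varphi(x)v(x)\end{pmatrix},\qquad
[f,v](z)=\begin{pmatrix}f(z)\\ \mu(z)f(\bar z)\end{pmatrix},
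$$
for $x\in\bbR$ and $z\in\bbC_+$. For $0\le j<m$ and $0\le a<M$ put
\begin{equation}\label{eq:basis}
\begin{aligned}
\mathbf a_j&=r_j^{-1}[\pi_{j,M},\pi_{j,M}^\sharp],&\quad \mathbf b_j&=[\pi_{j,M+1},\pi_{j,M+1}^\sharp],\\
\mathbf a_{m+a}&=[e_a,\tfrac12e_a^\sharp],&\quad \mathbf b_{m+a}&=[0,e_a].
\end{aligned}
\end{equation}
Correlation functions on $\mathfrak X$ refer to length on $\bbR$ and to area on $\bbC_+$.

\begin{theorem}\label{th:pfaffian}
Let $H$ be from $GUE_n(t)$ and $1\le M\le n$. The eigenvalues and resonances of $\widetilde H$ in $\mathfrak X$ have the correlation functions $\rho_d(u_1,\dots,u_d)=\Pf[K(u_i,u_j)]_{i,j=1}^d$, where
$$
K(u,v)=\sum_{j=0}^{n-1}\big(\mathbf a_j(u)\mathbf b_j(v)^T-\mathbf b_j(u)\mathbf a_j(v)^T\big)-\begin{pmatrix}0&0\\0&\varepsilon(u,v)\end{pmatrix}.
$$
In particular, for $z_1,\dots,z_d\in\bbD\cap\bbC_+$ and $(\zeta_1,\dots,\zeta_{2d})=(z_1,\bar z_1,\dots,z_d,\bar z_d)$,
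\begin{equation}\label{eq:nonreal}
\rho_d(z_1,\dots,z_d)=\prod_{j=1}^d2\ii(1-|z_j|^2)^{M-1}\;\Pf[D_n(\zeta_a,\zeta_b)]_{a,b=1}^{2d},
\end{equation}
where
\begin{equation}\label{eq:D}
D_n(z,z')=c_t\,w(z)w(z')\sum_{j=0}^{m-1}\frac{\pi_{j,M}(z)\pi_{j,M+1}(z')-\pi_{j,M+1}(z)\pi_{j,M}(z')}{r_j}.
\end{equation}
\end{theorem}

\begin{remarks}
1. For $M=n$ we have $L(z)=\det(z-H)$, and the formula reduces to the usual determinant of the GUE kernel.

2. The passage from a formula like~\eqref{eq:joint} to a kernel follows the pattern of Rains~\cite{Ra} and Borodin--Sinclair~\cite{BS}, here with $M$ unpaired particles. Skew-orthogonal polynomials are expressed as averages in the manner of~\cite{AKP}.
\end{remarks}

\begin{proof}
Write $L_j$ for the Jost polynomial with $n=M+j$ and the same $t$. We first record an instance of the duality for Gaussian characteristic polynomials, cf.~\cite{BH}.

\begin{lemma}\label{lm:duality}
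Let $Z=\diag(z_1,\dots,z_k)$, let $X$ be from $GUE_k(t)$, and put $Y=Z+\ii X$. Then
\begin{equation}\label{eq:duality}
\bbE\prod_{a=1}^kL_j(z_a)=\bbE\big[\det(I+ZY)^j\det Y^M\big].
\end{equation}
In addition, $\bbE L_j(z)=\pi_{j,M}(z)$ and $\bbE[(z+\Tr H)L_j(z)]=\pi_{j,M+1}(z)$.
\end{lemma}

\begin{proof}
We have $L_j(z)=z^j\det(A(z)-H)$, where $A(z)$ is diagonal with $M$ entries $z$ and $j$ entries $z+z^{-1}$. Write $\prod_a\det(A(z_a)-H)$ as the Grassmann integral of $\exp\sum_a\bar\psi_a(A(z_a)-H)\psi_a$. With $S_{ab}=\sum_i\bar\psi_{ai}\psi_{bi}$, averaging over $H$ gives the factor
$$
\exp\Big(\frac t2\sum\bar\psi_{ai}\psi_{al}\bar\psi_{bl}\psi_{bi}\Big)=\exp\Big(-\frac t2\Tr S^2\Big)=\bbE\exp\Big(\ii\sum X_{ab}S_{ab}\Big).
$$
The Grassmann integral now factors over the index $i$ and equals $\det Y^M\det(Y+Z^{-1})^j$. This proves~\eqref{eq:duality}.

Let $k=1$ and $\Phi(Y)=(1+zY)^jY^M$. Replacing $H$ by $H+bI$ replaces $\Phi(Y)$ by $\Phi(Y-b)$. Gaussian integration by parts, first in $H$ and then in $X$, gives
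$$
\bbE[\Tr H\cdot L_j(z)]=-t\,\bbE\Phi'(Y)=\bbE[(Y-z)\Phi(Y)].\qedhere
$$
\end{proof}

Next we rewrite~\eqref{eq:joint} in terms of alternating forms. Let $\calP_k$ be the space of polynomials of degree less than $k$, and let $\ev_z$ be evaluation at $z$. We use the convention $(\beta_1\wedge\dots\wedge\beta_k)(f_1,\dots,f_k)=\det[\beta_a(f_b)]$.

Let $z,z'$ be the roots of one factor $p_i$ in~\eqref{eq:joint}. The pair $(b_i,q_i)$ has density $c_t(1-zz')_+^{M-1}w(z)w(z')$. For real roots $z<z'$ we have $db\,dq=(z'-z)\,dz\,dz'$. For $z\in\bbC_+$ and $z'=\bar z$ we have $db\,dq=2\ii(z'-z)\,d^2z$. So for a bounded measurable $g$ on $\bbC$, the $2$-form
$$
\omega_g=\bbE\Big[g(z)g(z')\frac{\ev_z\wedge\ev_{z'}}{z'-z}\Big]
$$
is given by $\omega_g(f,f')=\langle gf,gf'\rangle$. Let also $\alpha_{a,g}(f)=(gf,x^a)$. We drop the index $g$ when $g=1$. The weight in~\eqref{eq:joint} equals
$$
\Delta(x)\,\Delta(x_1,\dots,x_M,z_1,z_1',\dots,z_m,z_m')\Big/\prod_i(z_i'-z_i),
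$$
and the long Vandermonde determinant is a wedge of evaluations applied to the monomials. Therefore
\begin{equation}\label{eq:wedge}
\bbE\prod_{L(\zeta)=0}g(\zeta)=\frac{M!}{\calZ_m\calZ_M}\,\big(\alpha_{0,g}\wedge\dots\wedge\alpha_{M-1,g}\wedge\omega_g^m\big)(1,z,\dots,z^{N-1}).
\end{equation}

\begin{lemma}\label{lm:skew}
The polynomials $\pi_{j,M},\pi_{j,M+1}$ are orthogonal to $\calP_M$ for $(\cdot,\cdot)$. Pairs with different $j$ are orthogonal for $\langle\cdot,\cdot\rangle$, and $\langle\pi_{j,M},\pi_{j,M+1}\rangle=r_j$. For $m\ge1$,
\begin{equation}\label{eq:Dav}
D_n(z,z')=\frac{c_t}{r_{m-1}}\,(z'-z)\,w(z)w(z')\,\bbE\big[L_{m-1}(z)L_{m-1}(z')\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_j=\alpha_0\wedge\dots\wedge\alpha_{M-1}\wedge\omega^j$. By~\eqref{eq:wedge} with $g=1$, its value on the first $M+2j$ monomials is $\lambda_j=\calZ_j\calZ_M/M!$.

Let $f_M,f_{M+1},\dots$ be monic, with $\deg f_i=i$ and $f_i$ orthogonal to $\calP_M$. Evaluate $\Lambda_j$ on $1,\dots,z^{M-1},f_M,\dots,f_{M+2j-1}$. Since every $\alpha_a$ kills every $f_i$, we get $\lambda_j=\lambda_0\,j!\Pf[\langle f_a,f_b\rangle]$. So this Pfaffian is $\calZ_j/j!=r_0\cdots r_{j-1}\ne0$ for every $j$. By Gram--Schmidt we can choose the $f_i$ skew-orthogonal, and then $\langle f_{M+2j},f_{M+2j+1}\rangle=r_j$. We also arrange that $f_{M+2j+1}$ has no $z^{M+2j}$ term.

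Now evaluate $\Lambda_j\wedge\ev_\zeta$ on $1,\dots,z^{M-1},f_M,\dots,f_{M+2j-1},f$, where $f$ is $f_{M+2j}$ or $f_{M+2j+1}$. By skew-orthogonality the value is $\lambda_jf(\zeta)$. On the other hand, we may replace each argument by its leading monomial. The wedge of evaluations then becomes the Vandermonde determinant of the zeros and $\zeta$. For $f=f_{M+2j+1}$ it is multiplied by the sum of these variables. By~\eqref{eq:joint} and~\eqref{eq:traces}, the two values are $\lambda_j\bbE L_j(\zeta)$ and $\lambda_j\bbE[(\zeta+\Tr H)L_j(\zeta)]$. Lemma~\ref{lm:duality} gives $f_{M+2j}=\pi_{j,M}$ and $f_{M+2j+1}=\pi_{j,M+1}$.

Finally, evaluate $\Lambda_{m-1}\wedge\ev_z\wedge\ev_{z'}$ on $\calP_N$ in the same two ways. The monomials give $\lambda_{m-1}(z'-z)\bbE[L_{m-1}(z)L_{m-1}(z')]$. The skew-orthogonal basis gives $\lambda_{m-1}r_{m-1}$ times the sum in~\eqref{eq:D}.
\end{proof}

On the $2n$-dimensional space $\calP_N\oplus\calP_M$ consider the $2$-form
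$$
\Omega_g\big((f,v),(f',v')\big)=\langle gf,gf'\rangle+(gf,v')-(gf',v).
$$
Let $\operatorname{top}$ denote the component of degree $2n$. The component $\operatorname{top}(e^{\Omega_g})$ must contain each $\alpha_{a,g}$ exactly once, so~\eqref{eq:wedge} says
$$
\bbE\prod_{L(\zeta)=0}g(\zeta)=\operatorname{top}(e^{\Omega_g})/\operatorname{top}(e^{\Omega_1}).
$$

By Lemma~\ref{lm:skew} and the definition of $f^\sharp$, the pairs $(f,v)$ listed in~\eqref{eq:basis}, with the factors $r_j^{-1}$ included, form a symplectic basis for $\Omega_1$. Call it $(a_j,b_j)_{j<n}$, so that $\Omega_1(a_j,b_j)=1$. For linear functionals put $C(\beta,\beta')=\sum_j\big(\beta(a_j)\beta'(b_j)-\beta(b_j)\beta'(a_j)\big)$. Then
\begin{equation}\label{eq:wick}
\operatorname{top}(e^{\Omega_1}\wedge\beta_1\wedge\dots\wedge\beta_{2d})=\operatorname{top}(e^{\Omega_1})\Pf[C(\beta_a,\beta_b)],
\end{equation}
because both sides are alternating and multilinear, and they agree on the dual basis.

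Take $g=1+h$ on $\mathfrak X$ and $g=1$ on the lower half-plane. Let $\beta_u^1,\beta_u^2$ be the two components of $(f,v)\mapsto[f,v](u)$. Then
$$
\Omega_g-\Omega_1=\int_{\mathfrak X}h(u)\,\beta^1_u\wedge\beta^2_u\,du+\frac12\iint_{\bbR^2}h(x)h(y)\varepsilon(x,y)\,\beta^1_x\wedge\beta^1_y\,dx\,dy .
$$
The part of $e^{\Omega_g-\Omega_1}$ of degree $d$ in $h$ is $\frac1{d!}\int\prod_ih(u_i)$ times a sum over partial matchings of $u_1,\dots,u_d$. A matched pair $x,y$ contributes $\varepsilon(x,y)\beta_x^1\wedge\beta_y^1$, and an unmatched point $u$ contributes $\beta_u^1\wedge\beta_u^2$.

Note that $\beta^1_x\wedge\beta^2_x\wedge\beta^1_y\wedge\beta^2_y=-\beta^1_x\wedge\beta^1_y\wedge\beta^2_x\wedge\beta^2_y$. So after~\eqref{eq:wick} is applied, this sum is exactly the expansion of $\Pf[K(u_i,u_j)]$ in the entries $-\varepsilon(u_i,u_j)$. Hence
$$
\bbE\prod_{\zeta\in\mathfrak X,\ L(\zeta)=0}(1+h(\zeta))=\sum_{d\ge0}\frac1{d!}\int_{\mathfrak X^d}\Pf[K(u_i,u_j)]\prod_ih(u_i)\,du_i ,
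$$
which identifies the correlation functions. On $\bbC_+$ the functions $\mathbf b_{m+a}$ vanish, and rescaling rows and columns gives~\eqref{eq:nonreal}.
\end{proof}

\section{Large $n$ limits}\label{s:limits}

In this section $M$ is fixed. Point processes converge in distribution for the vague topology.

We shall use two consequences of the above formulas. Shifting $X$ in the Gaussian integral gives, for polynomial $\Phi$,
\begin{equation}\label{eq:shift}
e^{-\Tr Z^2/(2t)}\,\bbE\Phi(Z+\ii X)=\bbE\big[\Phi(\ii X)e^{-\ii\Tr ZX/t}\big].
\end{equation}
Next, $e^{-1/t}/r_j$ is a Poisson probability with mean $1/t$. By Stirling's formula, as $t\to0$,
\begin{equation}\label{eq:poisson}
\frac{c_t}{r_j}\le Ct^{-M}\ \text{ for all }j,\qquad \frac{c_t}{r_j}\sim\frac{t^{-M}}{2\pi(M-1)!}\ \text{ if }j-t^{-1}=o(t^{-1/2}).
\end{equation}

\subsection{Power series with Hermitian coefficients}
When $t=1/n$, the semicircle law of $H$ coincides with the spectral measure of a lead. Resonances then occur throughout the disc.

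\begin{theorem}\label{th:series}
Let $\mathsf F(z)=\sum_{k\ge0}X_kz^k$, where the $X_k$ are independent and from $GUE_M(1)$.

\textup{(i)} If $H$ is from $GUE_n(1/n)$, the resonances of $\widetilde H$ in $\bbD$ converge to the zeros of $\det\mathsf F$.

\textup{(ii)} The zeros of $\det\mathsf F$ in $\bbD\cap\bbC_+$ form a Pfaffian process. Their correlation functions are given by~\eqref{eq:nonreal} with $D_n$ replaced by
$$
D_\infty(z,z')=\frac{M\,(z'-z)}{2\pi(1-zz')^{M+1}\sqrt{1-z^2}\sqrt{1-z'^2}}\sum_{l=0}^{\lfloor M/2\rfloor}\binom{2l}{l}\bigg(\frac{(1-zz')^2}{4(1-z^2)(1-z'^2)}\bigg)^{l},
$$
with principal square roots.
\end{theorem}

\begin{remarks}
1. For $M=1$ we get $\rho_1(z)=2\im z/\big(\pi|1-z^2|(1-|z|^2)^2\big)$, in agreement with~\cite{Fo,MS}.

2. Part (i) rests on the central limit theorem for entries of the resolvent, see~\cite{PRS}. We include its short proof for the GUE.
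\end{remarks}

\begin{proof}
(i) Let $G(E)$ be the upper left $M\times M$ block of $(E-H)^{-1}$. For $E=z+z^{-1}$ outside the spectrum of $H$,
\begin{equation}\label{eq:LG}
L(z)=\det(1-zH+z^2)\,\det\big(z^{-2}(z-G(E))\big).
\end{equation}
The matrix $z^{-2}(G(E)-z)$ is the upper left block of $f_z(H)$, where
$$
f_z(\lambda)=\frac{\lambda-z}{1-\lambda z+z^2}=\sum_{k\ge0}U_{k+1}(\lambda)z^k
$$
and the $U_k$ are the orthonormal polynomials of the semicircle law. Fix $r<1$. With probability tending to $1$, the eigenvalues $\lambda_\alpha$ of $H$ lie in a neighbourhood of $[-2,2]$ on which $f_z$ is bounded for $|z|\le r$. The first factor in~\eqref{eq:LG} then has no zeros in $|z|\le r$.

Let $\gamma_1,\dots,\gamma_n$ be independent standard complex Gaussian vectors in $\bbC^M$, independent of the eigenvalues, and let $S=n^{-1}\sum_\alpha\gamma_\alpha\gamma_\alpha^*$. Then $S\to I$ in probability. By unitary invariance, $\sqrt n$ times our block has the law of
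$$
S^{-1/2}\Big[\frac1{\sqrt n}\sum_\alpha f_z(\lambda_\alpha)(\gamma_\alpha\gamma_\alpha^*-I)+\frac1{\sqrt n}\sum_\alpha f_z(\lambda_\alpha)I\Big]S^{-1/2}.
$$
The second sum tends to $0$ by eigenvalue rigidity~\cite{EYY}, since $f_z$ has semicircle mean zero. The matrix $\gamma_\alpha\gamma_\alpha^*-I$ has the covariance of $GUE_M(1)$, and $n^{-1}\sum_\alpha f_z(\lambda_\alpha)f_{z'}(\lambda_\alpha)\to(1-zz')^{-1}$. So by Lindeberg's theorem, applied conditionally on the eigenvalues, the first sum converges to $\mathsf F$ in finite-dimensional distributions. Its conditional second moments are bounded, which gives tightness as an analytic function on $|z|<r$. Since $\det\mathsf F(0)\ne0$ almost surely, Hurwitz's theorem proves (i).

(ii) Let $Z=\diag(z,z')$, let $X$ be from $GUE_2(1)$, and put $B=\ii ZX/\sqrt n$. By~\eqref{eq:duality} and~\eqref{eq:shift},
$$
n^Mw(z)w(z')\,\bbE[L_{m-1}(z)L_{m-1}(z')]=\bbE\big[\det(\ii X)^M\det(I+B)^{m-1}e^{-n\Tr B}\big].
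$$
The inequality $|(1+u)e^{-u}|\le e^{|u|^2/2}$ and Schur's inequality give $|\det(I+B)e^{-\Tr B}|\le e^{\Tr B^*B/2}$. For $|z|,|z'|\le r<1$ the integrand is therefore at most $|\det X|^M\exp(r^2\Tr X^2/2+C\|X\|)$, which is integrable. Thus the expression is locally uniformly bounded, and it converges to
\begin{multline*}
\bbE\Big[(|X_{12}|^2-X_{11}X_{22})^M\,e^{(z^2X_{11}^2+z'^2X_{22}^2)/2+zz'|X_{12}|^2}\Big]\\
=\sum_{2l\le M}\binom M{2l}\frac{(M-2l)!\,((2l-1)!!)^2}{(1-zz')^{M-2l+1}(1-z^2)^{l+1/2}(1-z'^2)^{l+1/2}} .
\end{multline*}
By~\eqref{eq:Dav} and~\eqref{eq:poisson}, $D_n\to D_\infty$ locally boundedly. So all factorial moments of the numbers of resonances in compact subsets of $\bbD\cap\bbC_+$ are bounded and converge. By (i) and uniform integrability, their limits are the factorial moments of the zeros of $\det\mathsf F$.
\end{proof}

\subsection{The threshold}
We now let the edge of the spectrum of $H$ meet the threshold $E=2$ of the leads. Call $H_0$ a \emph{complex Wigner matrix} if the entries $h_{ij}$, $i\le j$, of the Hermitian matrix $\sqrt nH_0$ are independent and satisfy
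$$
\bbE h_{ij}=0,\qquad \bbE|h_{ij}|^2=1,\qquad \bbE h_{ij}^2=0\ \ (i\ne j),\qquad \sup_{n,i,j}\bbE|h_{ij}|^p<\infty\ \ \text{for all }p.
$$
For $k\in\bbC$ and $s,\sigma\in\bbR$ define
\begin{align*}
A_l(k,\sigma)&=(-\partial_\sigma)^l\big[e^{-2k^3/3-k\sigma}\Ai(\sigma+k^2)\big],\\
\mathcal A_s(k,k')&=\frac1{(M-1)!}\int_s^\infty\big(A_M(k,\sigma)A_{M+1}(k',\sigma)-A_{M+1}(k,\sigma)A_M(k',\sigma)\big)\,d\sigma .
\end{align*}

\begin{theorem}\label{th:threshold}
Fix $s\in\bbR$ and let $H=(1+sn^{-2/3})^{-1/2}H_0$, where $H_0$ is a complex Wigner matrix. Write the resonances of $\widetilde H$ as $z=1+kn^{-1/3}$. On the quadrant $\mathcal Q=\{\re k<0<\im k\}$, the points $k$ converge to the Pfaffian process with correlation functions
$$
\rho_d(k_1,\dots,k_d)=\prod_{j=1}^d2\ii(-2\re k_j)^{M-1}\;\Pf[\mathcal A_s(\kappa_a,\kappa_b)]_{a,b=1}^{2d},
$$
where $(\kappa_1,\dots,\kappa_{2d})=(k_1,\bar k_1,\dots,k_d,\bar k_d)$.
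\end{theorem}

\begin{remarks}
1. The corresponding energies are $E=2+k^2n^{-2/3}+O(n^{-1})$, and the spectral edge of $H$ is $2-sn^{-2/3}+O(n^{-4/3})$.

2. For the stochastic Airy operator and its matrix version see~\cite{RRV,BV}. A scalar analogue of the function $\calG$ in the proof below is the Airy--Green function of~\cite{BGS}. We do not use these constructions. The comparison in Step~3 is the Green function comparison method at the edge~\cite{EYY,KY}.

3. Theorems~\ref{th:series}(ii) and~\ref{th:threshold} concern non-real points only. We have not computed the limits of the entries of $K$ that involve real points.
\end{remarks}

\begin{proof}
Put $\delta=n^{-1/3}$.

\emph{Step 1: the GUE.} Here $1/t=n+s/\delta$. Let $z=1+k\delta$ with $|k|\le k_0$, and fix $a=k_0+2$. For $0\le j<m$ put $\sigma_j=(1/t-j)\delta$. These numbers form a grid of mesh $\delta$ that starts at $s+O(\delta)$.

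Apply~\eqref{eq:shift} to $\pi_{j,l}$ and substitute $u=\ii zX$. Since $\re z^{-2}>0$, we may rotate and shift the contour, and we get
$$
w(z)\pi_{j,l}(z)=\frac{z^{-l-1}}{\ii\sqrt{2\pi t}}\int_{a\delta+\ii\bbR}u^l(1+u)^j\exp\Big(\frac{u^2}{2tz^2}-\frac ut\Big)du .
$$
Let $u=\delta v$ and $v=a+\ii y$. If $\sigma_j\to\sigma$, Taylor expansion gives
$$
j\log(1+u)+\frac{u^2}{2tz^2}-\frac ut\to\frac{v^3}3-kv^2-\sigma v .
$$

To dominate the integrand, use $\log(1+x)\le x$ in $\log|1+u|=\log(1+a\delta)+\frac12\log\big(1+y^2\delta^2/(1+a\delta)^2\big)$. This yields
\begin{align*}
n\log|1+u|&\le a\delta^{-2}+\frac{y^2-a^2}{2\delta}-ay^2+C(1+\delta y^2),\\
\re\Big(\frac{u^2}{2tz^2}-\frac ut\Big)&\le-a\delta^{-2}-\frac{y^2-a^2}{2\delta}+k_0y^2+C(1+\delta y^2).
\end{align*}
Also $|1+u|^{j-n}\le(1+a\delta)^{j-n}\le Ce^{-\sigma_j}$. For large $n$ the integrand is thus at most $C\delta^l|v|^le^{-y^2-\sigma_j}$. Therefore $\delta^{-l-1}(t/2\pi)^{1/2}w(z)\pi_{j,l}(z)$ is bounded by $Ce^{-\sigma_j}$, and it converges to
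$$
\frac1{2\pi\ii}\int_{a+\ii\bbR}v^le^{v^3/3-kv^2-\sigma v}\,dv=A_l(k,\sigma).
$$

In view of~\eqref{eq:poisson}, the sum~\eqref{eq:D} is a dominated Riemann sum, and
$$
\delta^{M+1}D_n(1+k\delta,1+k'\delta)\to\mathcal A_s(k,k')
$$
locally boundedly. Since $1-|z|^2\sim-2\delta\re k$ and $d^2z=\delta^2d^2k$, the correlation functions~\eqref{eq:nonreal} converge as claimed. By Hadamard's inequality they are at most $C^dd^{d/2}$ on compact sets. So the Laplace functionals converge, and the theorem holds for the GUE.

\emph{Step 2: the edge resolvent.} Let $\calG_n(\zeta)$ be the upper left $M\times M$ block of $\delta^{-1}\big((2+\delta^2\zeta-H_0)^{-1}-I\big)$. By~\eqref{eq:LG}, on compact subsets of $\mathcal Q$ the rescaled resonances are the zeros of
\begin{equation}\label{eq:edgezeros}
\det\Big(k+O(\delta)-(1+O(\delta^2))\,\calG_n\big(k^2+s+O(\delta)\big)\Big),
\end{equation}
with deterministic error terms that are analytic in $k$. The function $-\calG_n$ is Herglotz. So if $\calG_n(\ii)$ is tight, then $\calG_n$ is tight as an analytic function on $\bbC\setminus\bbR$.

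We check this when $H_0$ is from the GUE. Let $E_0=2+\ii\delta^2$, $g=n^{-1}\Tr(E_0-H_0)^{-1}$, and $\eta=|\bbE g-1|$. Then
$$
n^{-2}\,\bbE\sum_\alpha|E_0-\lambda_\alpha|^{-2}=\delta\,|\im\bbE g|\le\delta\eta .
$$
The eigenvalues are determinantal with a Hermitian kernel, so the left side bounds $\bbE|g-\bbE g|^2$. Gaussian integration by parts gives $\bbE g^2-E_0\bbE g+1=0$, that is,
$$
(\bbE g-1)^2=\ii\delta^2\,\bbE g-\bbE(g-\bbE g)^2.
$$
Hence $\eta^2\le\delta^2(1+\eta)+\delta\eta$, and $\eta=O(\delta)$. Given the eigenvalues, the $(a,b)$ entry of the resolvent has mean $g1_{a=b}$ and variance at most $Cn^{-2}\sum_\alpha|E_0-\lambda_\alpha|^{-2}$, by unitary invariance. It follows that $\bbE\|\calG_n(\ii)\|^2=O(1)$.

The same estimate shows that the poles $\nu_\alpha=\delta^{-2}(\lambda_\alpha-2)$ of $\calG_n$ satisfy $\bbE\sum_\alpha(1+\nu_\alpha^2)^{-1}=O(1)$. Take a subsequential limit $\calG$ of $\calG_n$ jointly with its poles, and realize the convergence almost surely. The spectral measure of $\calG$ is the vague limit of those of $\calG_n$, so its support is locally finite. Thus $\calG$ is meromorphic on $\bbC$, and so is $\det(k-\calG(k^2+s))$. This determinant is nonzero when $\re k>0$ and $\im k>0$, because the matrix then has positive definite imaginary part. Hence it does not vanish identically on $\mathcal Q$. By Hurwitz's theorem and Step~1, its zeros in $\mathcal Q$ have the law stated in the theorem.

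\emph{Step 3: comparison.} Let $\Phi$ be a smooth function, bounded with all its derivatives, of finitely many entries of $\calG_n$ at fixed non-real points. We show that $\bbE\Phi$ changes by $o(1)$ when $H_0$ is replaced by a GUE matrix $H_G$. The entries at conjugate points are conjugates of each other, so only derivatives of entries of $\calG_n$ need to be estimated.

Let $H_\tau=\sqrt\tau H_0+\sqrt{1-\tau}H_G$, with $H_G$ independent of $H_0$, and let $\mathsf G=(2+\delta^2\zeta-H_\tau)^{-1}$. Write $O_\prec(x)$ for a bound $n^\epsilon x$ that holds with probability at least $1-n^{-D}$, for all $\epsilon,D>0$ and large $n$. At our spectral parameters, the isotropic local semicircle law~\cite[Theorem~2.12]{BEKYY} states that
\begin{equation}\label{eq:iso}
u^*\mathsf Gv=u^*v+O_\prec(\delta)
\end{equation}
uniformly in deterministic unit vectors $u,v$ and in $\tau\in[0,1]$.

Let $\partial_{ij}$ stand for a derivative in the real or imaginary part of the $(i,j)$ entry. We apply the cumulant expansion~\cite{KKP}. Its second order terms cancel, because the covariances agree. So $\frac d{d\tau}\bbE\Phi$ is a sum of terms
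\begin{equation}\label{eq:cumulant}
n^{-p/2}\sum_{i\le j}c_{ij}\,\bbE\,\partial_{ij}^p\Phi,\qquad 3\le p\le20,
\end{equation}
with bounded deterministic $c_{ij}$, plus a remainder.

The derivative $\partial_{ij}^r(\calG_n)_{ab}$ is $\delta^{-1}$ times a linear combination of products $\mathsf G_{a\bullet}\mathsf G_{\bullet\bullet}\cdots\mathsf G_{\bullet b}$ of $r+1$ entries, where each $\bullet$ is $i$ or $j$. In particular, $\partial_{ij}^p\Phi=O_\prec(\delta^{-p})$. By the resolvent expansion this bound persists when one entry is changed by at most $n^{-1/4}$, and larger entries occur with probability $O(n^{-D})$. Together with $\|\mathsf G\|\le Cn$, this makes the remainder $O(n^{2-21/6+\epsilon})$. The bound on $\|\mathsf G\|$ also lets us pass from $O_\prec$ estimates to expectations. We split~\eqref{eq:cumulant} into three cases and omit factors $n^\epsilon$.

If $i,j\le M$, there are boundedly many terms, each of size $n^{-p/2}\delta^{-p}\le n^{-1/2}$.

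If $i\le M<j$, a product with $r$ odd contains an off-diagonal entry. Hence $\partial_{ij}^p\Phi=O_\prec(\delta^{-\lfloor p/2\rfloor})$, and the total is at most $n^{1-p/2+\lfloor p/2\rfloor/3}\le n^{-1/6}$.

If $i,j>M$, the first and last entries of each product are off-diagonal, so every derivative of $\calG_n$ is $O_\prec(\delta)$. The terms with $p\ge4$ or with $i=j$ then contribute $O(n^{-1/3})$. Now let $p=3$ and $i\ne j$. Terms in which at least two factors $\calG_n$ are differentiated, and terms with an off-diagonal middle entry, are $O_\prec(\delta^2)$. They contribute $n^{1/2}\delta^2=n^{-1/6}$. The remaining terms are first derivatives of $\Phi$ times $\delta^{-1}\mathsf G_{ai}\mathsf G_{jj}\mathsf G_{ii}\mathsf G_{jb}$, or the same with $i$ and $j$ exchanged. We may replace $\mathsf G_{ii}$ and $\mathsf G_{jj}$ by $1$ at a further cost $n^{-1/6}$. By~\eqref{eq:iso}, $\sum_{j>M}c_{ij}\mathsf G_{jb}=O_\prec(\sqrt n\,\delta)$ for each $i$ and any bounded deterministic coefficients. So these terms contribute
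$$
n^{-3/2}\,\delta^{-1}\cdot n\delta\cdot\sqrt n\,\delta=n^{-1/3}.
$$

Altogether $\frac d{d\tau}\bbE\Phi=O(n^{-1/6+\epsilon})$. It follows that $\calG_n(\ii)$ is tight for $H_0$ as well, and that $\calG_n$ has the same subsequential limits in law as for the GUE. By~\eqref{eq:edgezeros}, Hurwitz's theorem and Step~2, every subsequential limit of the rescaled resonances is the stated process.
\end{proof}

\end{document}
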